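# Optimal Backlog in the Multi-Processor Cup Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $p$-processor cup game on $n$ cups, the optimal backlog of a randomized emptier over polynomially many rounds was known to lie between $\Omega(\log\log n)$ and $O(\log\log n+\log p)$. We close this gap: the smoothed greedy algorithm achieves backlog $O(\log\log n)$ for every $p$. More generally, for all $1\le p<n$ and all horizons $T\ge n^2$, the optimal randomized backlog is $\Theta(\min\{\log\log T,\log n\})$. We also show that the optimal deterministic backlog is $\ln(p(n-p))\pm O(1)$. The upper bounds build on the spreadness argument that Bansal, Prabhu, Singla and Sundaram introduced for online carpooling.

## 1. Introduction

Fix integers $1\le p<n$. The *$p$-processor cup game* is played on $n$ initially empty cups. In round $t$, the *filler* pours $f_t(j)\in[0,1]$ units of water into each cup $j$, with $\sum_j f_t(j)\le p$. The *emptier* then *serves* at most $p$ distinct cups, removing up to one unit from each. The *backlog* over $T$ rounds is the largest amount in any cup at the end of any of these rounds. A filler is *oblivious* if it fixes $f_1,\dots,f_T$ in advance.

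The game models the scheduling of $n$ tasks on $p$ processors and goes back to Liu [11].

### Previous results

**Deterministic emptiers.** For $p=1$ the optimal backlog is $\Theta(\log n)$ [2, 6]. For general $p$, Kuszmaul [8] proved an upper bound of $O(\log n)$ and a lower bound of $\Omega(\log(n-p))$.

**Randomized emptiers against oblivious fillers.** Dietz and Raman [5] obtained backlog $\Theta(\log\log n)$ when a served cup is emptied completely. Bender, Farach-Colton and Kuszmaul [4] introduced the smoothed greedy algorithm and proved doubly logarithmic bounds under resource augmentation. Without augmentation, Kuszmaul [8] showed that smoothed greedy has backlog
$$O(\log\log n+\log p)$$
with high probability for $2^{\operatorname{polylog} n}$ rounds. Doubly logarithmic lower bounds appear in [4, 5, 8].

For $p=n^{\Omega(1)}$, this upper bound is no better than the deterministic one. Kuszmaul and Westover [9, Section 1] state the gap between $\Omega(\log\log n)$ and $O(\log\log n+\log p)$ as an open question.

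One could instead round the filler's vectors with an online discrepancy algorithm. The optimal guarantees there are $\Theta(\sqrt{\log T})$ for general vectors [1, 7] and, by a recent theorem of Lei [10], $\Theta((\log T)^{1/3})$ for carpooling. Used as black boxes, these give only a power of $\log T$.

### New results

*Smoothed greedy* [4, 8] draws independent uniform offsets $\rho_j\in[0,1)$ and pretends that cup $j$ starts with $\rho_j$ units. In each round it takes the $p$ cups with the largest pretended fills, breaking ties arbitrarily. It serves those among them whose pretended fill is at least $1$. The true fills never exceed the pretended ones.

**Theorem 1.** Let $1\le p<n$, $T\ge2$, $\delta\in(0,1)$ and $L=2\ln(T/\delta)$. Against any oblivious filler, with probability at least $1-\delta$, the backlog of smoothed greedy over $T$ rounds is at most
$$\ln\min\{p,L\}+\ln\min\{n-p,L\}+6\log_2\log_2 n+35 .$$

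In particular, for every $p$, the backlog is $O(\log\log n)$ for $2^{\operatorname{polylog} n}$ rounds, with probability $1-2^{-\operatorname{polylog} n}$. This settles the open question.

**Theorem 2.** For every choice of offsets, including all zeros, and every filler, the backlog of this algorithm never exceeds $\ln(p(n-p))+5$. Conversely, against any emptier, an adaptive filler can force backlog greater than $\ln(p(n-p))-3$ within $3n^3$ rounds.

This determines the deterministic optimum up to an additive constant. The bounds of [8] leave a constant-factor gap in general, and an unbounded gap when $n-p=n^{o(1)}$.

The last theorem extends the known randomized lower bounds to all $p<n$ and all $T\ge n^2$.

**Theorem 3.** Let $1\le p<n$ and $T\ge n^2$. For every randomized emptier, some oblivious filler forces backlog at least $\min\{\ln n,\frac14\ln\ln T\}-O(1)$ within $T$ rounds, with probability $1-o(1)$ as $T\to\infty$.

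Together, the theorems show that **the optimal randomized backlog is $\Theta(\min\{\log\log T,\log n\})$ for all $1\le p<n$ and $T\ge n^2$.** We do not determine the leading constant in the randomized case.

### Method

Bansal, Prabhu, Singla and Sundaram [3] analyze greedy carpooling by tracking the sum $S_r$ of the $r$ largest coordinates for all $r$ at once. The first time that $S_r$ crosses a threshold, the greedy rule forces another coordinate to be nearby, so $S_{r+1}$ was large earlier. Thus one large coordinate implies that mass was once spread over many coordinates. They call this *spreadness*.

We apply this first-passage argument to the Legendre transform of the top-$r$ sums, centered at $r=p$. Lemma 5 shows that the spread grows exponentially from one water level to the next. Lemma 7 shows that with random offsets it grows doubly exponentially.

The random offsets enter through a count of integer threshold crossings, as in [4, 8]. In [8] that count stops making progress once about $p\log n$ cups remain, which causes the $\log p$ term. The new point is that at a first-passage time, the set of high cups is nearly determined by the filler's current move, which does not depend on the offsets. The cups being filled at full rate then cancel from the count.

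Top-$r$ sums also appear in the deterministic analyses of [8, 9], and [8] uses record times of $S_p$. Lei [10] combines spreadness with concentration in a different way, through witness trees.

## 2. The record profile

We write $y(U)=\sum_{j\in U}y(j)$ and $z_+=\max\{z,0\}$. For an interval $P$, we write $|P|$ for its length. The horizon $T$ is fixed throughout.

### Processes

Let $1\le p<m$. A *process* is a sequence $x_0,\dots,x_T\in\mathbb R^m$ with
$$x_t=x_{t-1}+f_t-\mathbf 1_{B_t},\qquad f_t\in[0,1]^m,\qquad \sum_j f_t(j)=|B_t|=p .$$
The cups in $B_t$ are *served* in round $t$. The process is *greedy on an interval $J$* if, for all $t$, all $i\in B_t$ and all $j\notin B_t$, the set
$$\{h\in J: x_t(i)\le h\le x_t(j)\}$$
has length at most $1$.

A run of smoothed greedy gives a process as follows. Use the pretended fills, and add $p$ dummy cups, so that $m=n+p$. Dummy $j$ starts at $\rho_j-T$, where $\rho_j\in[0,1)$ is a further independent uniform offset. Split any water the filler leaves unused equally among the dummies. If only $p'<p$ real cups are served, serve $p-p'$ dummies as well.

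We call this the *cup process*. All its cups start below $1$, and the dummies stay below $1$.

The cup process is greedy on $[0,\infty)$. To see this, let $i\in B_t$ and $j\notin B_t$. If $x_t(j)<1$, there is nothing to check. Otherwise $j$ is an unserved real cup with fill at least $1$. Then $B_t$ consists of $p$ real cups that were at least as full as $j$ before service, so $x_t(i)\ge x_t(j)-1$.

### The profile

For any process, let $S_r(t)$ be the sum of the $r$ largest coordinates of $x_t$. Define
$$
\begin{aligned}
\phi_t(h)&=\max_{0\le r\le m}\big(S_r(t)-(r-p)h\big)\\
&=\max_{U\subseteq[m]}\big(x_t(U)-(|U|-p)h\big)
=ph+\sum_j(x_t(j)-h)_+ .
\end{aligned}\tag{1}
$$
The *record profile* is
$$G(h)=\max_{0\le t\le T}\phi_t(h).$$
It is convex and piecewise linear with integer slopes, and it tends to $+\infty$ in both directions. Let $\mu=\min G$, let $[a,b]$ be the set of minimizers, and put
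$$E(h)=G(h)-\mu .$$
Taking $r=p$ and $h=a$ in (1) gives
$$S_p(t)\le\mu\qquad\text{for all }t. \tag{2}$$

For a process that is greedy on $J$, call a level $h$ *admissible* if $[h-2,h+2]\subseteq J$ and $G(h)>\phi_0(h)$. Its *record round* is the first $t$ with $\phi_t(h)=G(h)$. This round satisfies $t\ge1$.

We use two symmetries.

* **Translation.** Adding a constant to all fills translates $J$ and the function $E$ by that constant.
* **Reflection.** Put $\tilde x_t=-x_t$, $\tilde f_t=\mathbf 1-f_t$, $\tilde B_t=[m]\setminus B_t$ and $\tilde p=m-p$. This is a process, and it is greedy on $-J$. Since total water is conserved, (1) gives $\tilde\phi_t(-h)=\phi_t(h)-\sum_jx_0(j)$. Hence $\tilde E(-h)=E(h)$. If $h$ is admissible, then $-h$ is admissible for the reflection and has the same record round.

## 3. Deterministic spreadness

**Lemma 4.** Let $h$ be admissible, with record round $t$. Put
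$$U=\{j:x_t(j)>h\},\qquad k=|U|-p,\qquad q=|U\setminus B_t|,$$
so that $G(h)=x_t(U)-kh$. Then:

(i) $\sum_{j\in U}(1-f_t(j))<q$. In particular, $q\ge1$.

(ii) Every $j\notin B_t$ has $x_t(j)\le h+1$.

(iii) For every real $h'$,
$$G(h')\ge G(h)-k(h'-h)+q\,(h'-h-1)_+ .$$

*Proof.* Since $t$ is the first time the record is attained,
$$x_t(U)-kh=\phi_t(h)>\phi_{t-1}(h)\ge x_{t-1}(U)-kh .$$
Thus $f_t(U)>|U\cap B_t|$, which is (i).

It follows that $|U\cap B_t|<p$, so some served cup ends round $t$ at or below $h$. Greediness on $[h,h+2]$ now gives (ii).

For (iii), bound $\phi_t(h')$ from below using (1). If $h'\le h+1$, use the set $U$. Otherwise use $U\cap B_t$, which has $p+k-q$ elements and, by (ii), total fill at least $x_t(U)-q(h+1)$. ∎

**Lemma 5 (exponential spreadness).** If $h$ is admissible and $E$ is differentiable at $h$, then
$$E(h)\le|E'(h)| .$$
Moreover, if $h$ is admissible and $a<h<b$, then $b\le h+1$.

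*Proof.* For the first claim we may assume, by reflection, that $E'(h)\le0$. Lemma 4(iii) shows that $k=-E'(h)\ge0$. The set $U$ has $p+k$ elements, so at least $k$ of them are unserved. Remove $k$ unserved cups from $U$. By Lemma 4(ii) and (2),
$$x_t(U)\le S_p(t)+k(h+1)\le\mu+k(h+1).$$
Hence $G(h)\le\mu+k$, as required.

If $a<h<b$, then $k=-E'(h)=0$. Lemma 4(iii) with $h'=b$ gives $q(b-h-1)_+\le0$. Since $q\ge1$, we get $b\le h+1$. ∎

### Proof of the upper bound in Theorem 2

Consider the cup process, and let $D=\max_{t,j}x_t(j)$. The backlog is at most $D$, and we may assume $D>2$. Every $h\in[2,D)$ is admissible, because $G(h)>ph=\phi_0(h)$. Define the possibly empty intervals
$$P_-=\{h\in[2,D):h\le a-1\},\qquad P_+=\{h\in[2,D):h\ge b+1\}.$$
By Lemma 5, $[2,D)\cap(a,b)$ has length at most $1$. Therefore
$$D\le5+|P_-|+|P_+|. \tag{3}$$

Put $n_-=n-p$ and $n_+=p$. Only real cups can exceed $1$, so the slopes of $E$ on $[1,\infty)$ lie in $[-n_-,n_+]$. Outside $[a,b]$ the slopes are nonzero integers. Together with Lemma 5 and continuity, these facts give
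$$1\le E\le n_\pm\qquad\text{on }P_\pm . \tag{4}$$

On each of $P_-$ and $P_+$, the function $\ln E$ is monotone. By Lemma 5, $|(\ln E)'|\ge1$ there, except at finitely many points. So for every $\Lambda\ge1$,
$$\big|\{h\in P_\pm:E(h)\le\Lambda\}\big|\le\ln\min\{\Lambda,n_\pm\}. \tag{5}$$
Taking $\Lambda=n$ and using (3) gives $D\le\ln p+\ln(n-p)+5$. ∎

## 4. Randomized spreadness

Consider now a process in which $f_1,\dots,f_T$ are fixed, and the fractional parts of the $x_0(j)$ are independent and uniform. Against an oblivious filler, both the cup process and its reflection are of this kind.

Let $u_t(j)=x_t(j)-\lfloor x_t(j)\rfloor$. Service removes whole units, so $u_t(j)$ is the fractional part of $x_0(j)+f_1(j)+\dots+f_t(j)$. It is therefore uniform and depends only on $x_0(j)$.

For $1\le s<t\le T$, define
$$
\begin{aligned}
X_{s,t}&=\sum_j\Big[(1-f_s(j))\,u_s(j)-(1-f_t(j))\,u_t(j)\Big],\\
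W_{s,t}&=\sum_j\min\Big\{1,\sum_{v=s}^tf_v(j)\Big\}-p .
\end{aligned}
$$
The number $W_{s,t}\ge0$ is not random. It measures how many cups, beyond $p$, the filler uses in rounds $s,\dots,t$.

**Lemma 6.** For every $L>0$,
$$\Pr\big[X_{s,t}>\sqrt{12LW_{s,t}}+2L\big]\le e^{-L}.$$

*Proof.* Let $\xi_j\in[-1,1]$ be the $j$-th summand of $X_{s,t}$. The $\xi_j$ are independent, and
$$\mathbb E X_{s,t}=\tfrac12\sum_j(f_t(j)-f_s(j))=0 .$$
Put $w_j=\min\{1,\sum_{v=s}^tf_v(j)\}$ and $g_j=2w_j-f_s(j)-f_t(j)$. Then $\sum_jg_j=2W_{s,t}$. We claim that $\mathbb E|\xi_j|\le3g_j$.

If $w_j=1$, then $|\xi_j|\le(1-f_s(j))+(1-f_t(j))=g_j$.

If $w_j<1$, then $f_s(j)+f_t(j)\le w_j$, so $g_j\ge w_j$. Also $u_t(j)\equiv u_s(j)+\alpha\pmod 1$, where $\alpha=\sum_{v=s+1}^tf_v(j)\le w_j$. Hence
$$
\begin{aligned}
\mathbb E|\xi_j|&\le\mathbb E|u_s(j)-u_t(j)|+f_s(j)+f_t(j)\\
&\le2\alpha(1-\alpha)+w_j\le3g_j .
\end{aligned}
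$$

Since $\xi_j^2\le|\xi_j|$, the total variance is at most $V=6W_{s,t}$. Since $|\xi_j-\mathbb E\xi_j|\le2$, Bernstein's inequality gives
$$\Pr[X_{s,t}>\lambda]\le\exp\Big(-\frac{\lambda^2}{2V+4\lambda/3}\Big).$$
For $\lambda=\sqrt{2VL}+2L$ we have $\lambda^2\ge2VL+2L\lambda$, and the lemma follows. ∎

Call a realization of the process *typical* if no $x_t(j)$ is an integer and
$$X_{s,t}\le\sqrt{12LW_{s,t}}+2L\qquad\text{for all }1\le s<t\le T.$$
Translation by an integer preserves this property. The next lemma is a deterministic statement about typical realizations, so the rounds in its proof may depend on the offsets.

**Lemma 7 (doubly exponential spreadness).** In a typical realization, let $h\le a-2$ be an admissible integer with record round $t$. Suppose that in some round $s\le t$, a served cup ends below $h-2$. Then
$$E(h)\le6\sqrt{L\,E(h-3)}+2L .$$

*Proof.* Translate so that $h=2$. Then $a\ge4$, and the process is greedy on $[0,4]$. Put $K=E(-1)$. Since $G$ is nonincreasing on $(-\infty,a]$,
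$$\phi_v(-1)\le\mu+K\quad\text{and}\quad\phi_v(0)\le\mu+K\qquad\text{for all }v. \tag{6}$$

Let $s\le t$ be the *last* round in which a served cup ends below $0$. We track the number of whole units above level $0$:
$$I_v=\sum_j\big(\lfloor x_v(j)\rfloor\big)_+ .$$

**Step 1: $I_t$ is large.** Let $U,k,q$ be as in Lemma 4. Since $G(4)\le G(2)$, part (iii) with $h'=4$ gives $q\le2k$. By part (i),
$$u_t(U)\le\langle f_t,u_t\rangle+\sum_{j\in U}(1-f_t(j))\le\langle f_t,u_t\rangle+2k .$$
As $x_t(U)=G(2)+2k$, we obtain
$$I_t\ge x_t(U)-u_t(U)\ge G(2)-\langle f_t,u_t\rangle. \tag{7}$$
Note also that $k>0$, so $x_t(U)\ge\mu$.

**Step 2: $I_s$ is small.** Let $A=\{j\in B_s:x_s(j)>0\}$ and $d=p-|A|\ge0$. Some served cup ends round $s$ below $0$. By greediness, and because no fill is an integer, every unserved cup ends that round below $1$. Thus
$$x_s(j)<1\qquad\text{for all }j\notin A, \tag{8}$$
and so $I_s=x_s(A)-u_s(A)$.

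By (1), $x_{s-1}(A)+da\le\phi_{s-1}(a)\le\mu$. In particular $x_{s-1}(A)\le\mu-d$. Therefore
$$x_s(A)=x_{s-1}(A)+f_s(A)-(p-d)\le\mu-f_s(A^c).$$
Since $\langle f_s,u_s\rangle\le u_s(A)+f_s(A^c)$, this gives
$$I_s\le\mu-\langle f_s,u_s\rangle. \tag{9}$$

**Step 3: the rounds in between.** Let $s<v\le t$. Pouring in round $v$ raises $I$ by at most
$$\sum_j\big(\lfloor x_{v-1}(j)+f_v(j)\rfloor-\lfloor x_{v-1}(j)\rfloor\big)=p+\sum_j\big(u_{v-1}(j)-u_v(j)\big).$$
Service then lowers $I$ by exactly $p$, because every served cup ends above $0$. Summing over $v$ gives
$$I_t-I_s\le\sum_j\big(u_s(j)-u_t(j)\big). \tag{10}$$
Since $G(2)>\mu$, inequalities (7) and (9) rule out $s=t$. Combining (7), (9) and (10) yields
$$E(2)\le X_{s,t}. \tag{11}$$

**Step 4: $W_{s,t}\le3K$.** Let $R=\{j:x_t(j)>0\}$. Then $x_t(R)\ge x_t(U)\ge\mu$. By (1) and (6), $x_t(R)+|R|-p\le\phi_t(-1)\le\mu+K$. Hence
$$|R|-p\le K. \tag{12}$$

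By the choice of $s$, a cup that is positive at the end of a round $v\in[s,t]$ stays positive through round $t$. So $R$ contains $A$, and it contains $B_v$ for all $s<v\le t$. It follows that
$$
\begin{aligned}
x_s(R)&\le x_{s-1}(R)-f_s(R^c)+d,\\
x_v(R)&=x_{v-1}(R)-f_v(R^c)\qquad(s<v\le t).
\end{aligned}
$$
We have $x_{s-1}(R)\le\phi_{s-1}(0)\le\mu+K$ and $x_t(R)\ge\mu$. Therefore
$$\sum_{v=s}^tf_v(R^c)\le K+d. \tag{13}$$

It remains to bound $d$. We have $\phi_s(0)\ge x_s(R)\ge x_t(R)\ge\mu$. By convexity and (6),
$$\phi_s(1)\ge2\phi_s(0)-\phi_s(-1)\ge\mu-K .$$
By (8), the slope of $\phi_s$ on $[1,\infty)$ is at least $p-|A|=d$. Since $a\ge4$,
$$\mu\ge\phi_s(a)\ge\mu-K+3d .$$
So $d\le K/3$. Now (12) and (13) give
$$W_{s,t}\le|R|-p+\sum_{v=s}^tf_v(R^c)\le3K .$$

By (11) and typicality, $E(2)\le\sqrt{36LK}+2L$. ∎

### Proof of Theorem 1

Let $L=2\ln(T/\delta)$, so $L>1$. Almost surely no fill is an integer. By Lemma 6, the cup process and its reflection are both typical with probability at least
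$$1-2\binom T2e^{-L}\ge1-\delta .$$
Assume that they are. Keep the notation $D,P_\pm,n_\pm$ of Section 3, again with $D>2$. Define
$$\varepsilon(h)=\frac{E(h)}{144L},\qquad Q_\pm=\{h\in P_\pm:\varepsilon(h)>2\}.$$
Both $Q_-$ and $Q_+$ are intervals.

**Claim.** If $h$ is an integer and $[h-4,h+4]\subseteq Q_\pm$, then $\varepsilon(h\pm3)\ge\varepsilon(h)^2$, with the same choice of sign.

*Proof.* The level $h$ is admissible. Let $t$ be its record round. We check the hypotheses of Lemma 7.

For $Q_-$, we have $6\le h\le a-2$. Every cup served in round $1$ ends that round below $1$, and hence below $h-2$. So Lemma 7 applies.

For $Q_+$, we apply Lemma 7 to the reflection at level $-h$. The reflected profile has minimizers $[-b,-a]$, and $-h\le-b-2$. The remaining hypothesis says that, in the original process, some unserved cup ends above $h+2$ in some round $s\le t$. All cups start below $1$, and a cup cannot rise in a round in which it is served. So it suffices to find a cup $j$ with $x_t(j)>h+2$.

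Suppose there is none. Lemma 4(iii) with $h'=b$ gives $\mu\ge G(h)+k(h-b)$, so $k\le0$. Thus at most $p$ cups exceed $h$ at time $t$, and (1) gives $G(h)\le p(h+2)$. On the other hand, $G(D)=pD$, and $E(D)\le p$ by (4) and continuity. Since $D>h+4$,
$$G(h)\ge\mu\ge p(D-1)>p(h+2).$$
This is a contradiction, so Lemma 7 applies here too.

In both cases $E(h)\le6\sqrt{LE(h\pm3)}+2L$. Since $2L\le E(h)/2$, we get $E(h)^2\le144L\,E(h\pm3)$. This proves the claim. ∎

Let $i=\lfloor\log_2\log_2n\rfloor+1$, and suppose $|Q_\pm|>3i+6$. Then the claim applies to $i$ integers spaced $3$ apart. Applying it to each in turn gives a point of $Q_\pm$ where $\varepsilon\ge2^{2^i}>n$. This contradicts (4). Hence
$$|Q_\pm|\le3\log_2\log_2n+9 .$$
By (5) with $\Lambda=288L$,
$$|P_\pm\setminus Q_\pm|\le\ln\min\{L,n_\pm\}+\ln288 .$$
Substitute these bounds into (3). Since $5+18+2\ln288<35$, Theorem 1 follows. ∎

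## 5. Lower bounds

The constructions use the harmonic filling strategy and the anchor cups of [8]. To obtain the additional $\ln p$ in Theorem 2, we alternate the harmonic strategy with its mirror image. Write $H_r=\sum_{i=1}^r1/i$.

### Proof of the lower bound in Theorem 2

Let $\beta=H_{p+1}+H_{n-p+1}-\frac72$. Since $\ln r+\frac12\le H_r\le r$, we have
$$\ln(p(n-p))-3<\beta<n .$$
We may assume $\beta\ge0$. Suppose that all fills stay at most $\beta$. We show that this lasts fewer than $3n^3$ rounds.

Let $y$ denote the current fills. The filler maintains a set $C$ of $p+1$ cups, initially arbitrary, and repeats the following cycle. Let $Y$ be the value of $y(C)$ at the start of the cycle.

**Phase 1.** Set $A=C$. While $r=|A|\ge3$, pour $1$ into each cup of $C\setminus A$ and $1-1/r$ into each cup of $A$. This puts $p$ units into $C$, so $y(C)$ does not decrease over the round.

* If two or more cups of $A$ are unserved, then $y(C)$ has risen by at least $1$. End the cycle.
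* Otherwise delete from $A$ its unserved cup, or an arbitrary cup if all were served.

If the phase finishes, put $Z=C\setminus A$, so $|Z|=p-1$. The two cups left in $A$ were served in every round of the phase. So in the round with parameter $r$, the set $Z$ received $p-2+2/r$ units and lost at most $p-2$. It started the cycle with at least $Y-2\beta$ units. Hence
$$y(Z)\ge Y-2\beta+2\big(H_{p+1}-\tfrac32\big).$$

**Phase 2.** Set $A=[n]\setminus Z$, so $|A|=n-p+1$. While $r=|A|\ge3$, pour $1$ into each cup of $Z$ and $1/r$ into each cup of $A$. No cup of $Z$ decreases over the round.

* If two or more cups of $A$ are served, then some cup of $Z$ is unserved, and $y(Z)$ has risen by at least $1$. Restart Phase 2.
* Otherwise delete from $A$ its served cup, or an arbitrary cup if none was served.

When the phase finishes, each of the two cups left in $A$ holds at least $H_{n-p+1}-\frac32$. Set $C=Z\cup A$ and end the cycle. If there were $g$ restarts, then
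$$y(C)\ge Y+g-2\beta+2(H_{p+1}+H_{n-p+1}-3)=Y+g+1 .$$

So every completed cycle with $g$ restarts raises $y(C)$ by at least $g+1$, and it takes at most $n(g+1)$ rounds. Since $y(C)\le n\beta$, the completed cycles take at most $n^2\beta$ rounds in total. Since $y(Z)\le n\beta$, an unfinished cycle takes at most $n(n\beta+1)$ rounds. The total is less than $3n^3$. ∎

This strategy depends only on which cups are served, and it works from any nonnegative initial fills. We use both facts next.

### Proof of Theorem 3

Put
$$N=\min\Big\{n,\ \big\lfloor(\tfrac1{12}\log_2T)^{1/4}\big\rfloor\Big\},\qquad p'=\min\{p,N-1\}.$$
We may assume $N\ge3$, since otherwise the claim is trivial. It suffices to force backlog at least $\ln(N-1)-3$.

Choose $N$ *active* cups and $p-p'$ other cups as *anchors*. This is possible because $p-p'\le n-N$. The filler pours one unit into every anchor in every round, so no anchor's fill ever decreases.

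Divide time into epochs of $\tau=3N^3$ rounds. In each epoch, the filler runs the strategy above afresh on the active cups, with $p'$ processors. It cannot observe the emptier. Instead, after each round it guesses the set of active cups served, uniformly among the subsets of size at most $p'$.

Call an epoch *lucky* if, in each of its rounds, either the guess is correct or the emptier serves more than $p'$ active cups. Conditionally on all earlier epochs, an epoch is lucky with probability at least $2^{-N\tau}\ge T^{-1/4}$.

In a lucky epoch, one of the following occurs.

* All guesses are correct. Then some active cup exceeds $\ln(p'(N-p'))-3\ge\ln(N-1)-3$.
* In some round the emptier serves more than $p'$ active cups. Then an anchor is unserved, and the anchors' total fill rises by at least $1$.

Therefore $\lceil n\ln N\rceil$ lucky epochs force the required backlog. This number is at most $T^{1/2+o(1)}$. The number of lucky epochs stochastically dominates a binomial variable with mean
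$$\lfloor T/\tau\rfloor\,T^{-1/4}=T^{3/4-o(1)}.$$
By a Chernoff bound, the filler succeeds with probability $1-o(1)$. By averaging, its guesses can be fixed in advance without lowering this probability. ∎

## References

[1] I. Aden-Ali. Optimal online discrepancy minimization in linear time. arXiv:2607.04388, 2026.

[2] M. Adler, P. Berenbrink, T. Friedetzky, L. A. Goldberg, P. Goldberg and M. Paterson. A proportionate fair scheduling rule with good worst-case performance. SPAA 2003.

[3] N. Bansal, M. Prabhu, S. Singla and S. M. Sundaram. The cube-root phenomenon in online carpooling. arXiv:2609.21348, 2026.

[4] M. A. Bender, M. Farach-Colton and W. Kuszmaul. Achieving optimal backlog in multi-processor cup games. STOC 2019. arXiv:1904.02861.

[5] P. Dietz and R. Raman. Persistence, amortization and randomization. SODA 1991.

[6] P. Dietz and D. Sleator. Two algorithms for maintaining order in a list. STOC 1987.

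[7] J. Kulkarni, V. Reis and T. Rothvoss. Optimal online discrepancy minimization. STOC 2024.

[8] W. Kuszmaul. Achieving optimal backlog in the vanilla multi-processor cup game. SODA 2020. arXiv:1910.13533.

[9] W. Kuszmaul and A. Westover. The variable-processor cup game. ITCS 2021. arXiv:2012.00127.

[10] Y. Lei. Online carpooling against an oblivious adversary. arXiv:2611.00388, 2026.

[11] C. L. Liu. Scheduling algorithms for multiprocessors in a hard real-time environment. JPL Space Programs Summary, 1969.
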